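\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={16cm,21cm},centering]{geometry}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\begin{center}
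\LARGE\bfseries
An elementary approach to global regularity\\
of second order twisted differential operators
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Buzano and Oliaro characterized the globally regular twisted differential operators of second order on $\R^2$, first through an associated ordinary differential operator, and then through the roots of its Weyl symbol. We give a short proof of both characterizations which uses no microlocal analysis and no expansions of special functions. Near each end of the real line we factor the ordinary differential operator exactly into two first order operators, and then we count dimensions. The count also shows that the second characterization, as originally stated, fails for an explicit family of operators. We give counterexamples and prove the corrected statement for all second order twisted operators.
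\end{abstract}

\section{Introduction}

This paper concerns the global regularity of a class of partial differential operators with polynomial coefficients. A linear operator $A$ on $\cS'(\R^n)$ is called \emph{globally regular} when every $u\in\cS'(\R^n)$ with $Au\in\cS(\R^n)$ lies in $\cS(\R^n)$. The class is that of the \emph{twisted operators} on $\R^2$,
\begin{equation}\label{eq:A}
A=\sum_{j+k\le m}(-1)^{j+k}a_{kj}(\alpha D_y-\beta M_x)^j(\gamma D_x-\delta M_y)^k .
\end{equation}
Here $M_x$ and $M_y$ multiply by $x$ and $y$, the real numbers $\alpha,\beta,\gamma,\delta$ satisfy $\alpha\delta-\beta\gamma=1$, and the complex numbers $a_{kj}$ with $j+k=m$ are not all zero. The \emph{source} of $A$ is the ordinary differential operator
\[
\tilde A=\sum_{j+k\le m}a_{kj}M^jD^k .
\]
The model case is the twisted Laplacian, whose source is the harmonic oscillator. Its global regularity is due to Wong \cite{W}. Twisted operators with a hypo-elliptic source are treated in \cite{BO1}; see also \cite{dGL}.

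For $m=2$ and $\beta\delta\neq0$, Buzano and Oliaro \cite{BO2} state two main theorems. The first says that $A$ is globally regular exactly when $\tilde A$ is globally regular and one-to-one, and adds two equivalent conditions on the transpose of $\tilde A$. The second turns this into a test on the roots of the Weyl symbol. Their proof has three substantial ingredients. The passage from $\tilde A$ to $A$ uses a closed range theorem of Nacinovich and topological tensor products. The regularity of $\tilde A$ comes from a theorem of Nicola and Rodino \cite{NR}, which is proved with pseudo-differential operators and the global wave front set. Injectivity is decided by expanding all solutions at both ends of the line, by means of confluent hypergeometric and Airy functions. We know of no other proof.

We dispense with all three ingredients. The passage from $\tilde A$ to $A$ is a compactness argument, valid for every order. For $m=2$, one solution of $w''=Vw$, with $V$ a polynomial, splits the source near an end of the line into two first order factors. This gives at once the regularity criterion and the number of solutions which decay at that end. These numbers decide injectivity unless both equal $1$, and in that case a Fourier transform leaves us with a first order equation. Beyond elementary analysis and distribution theory we use only the Open Mapping Theorem and the description of $\cS$ by Hermite coefficients.

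The first theorem of \cite{BO2} is our Theorem \ref{thm:one}. The second cannot be proved as it stands, because it is false for some operators. For instance, the source $(\partial-1)^2-M$ passes the test of \cite{BO2} but annihilates the Schwartz function $\e^x\operatorname{Ai}(x)$. Theorem \ref{thm:two} is the corrected statement. It is again a necessary and sufficient condition for all second order twisted operators. Its proof also yields the original test in every case in which that test is correct.

Several ideas are borrowed. The transform of Section \ref{sec:tw} and the necessity part of Proposition \ref{pro:tensor} come from \cite{BO1,BO2}, where sufficiency is proved under further hypotheses on the adjoint or the transpose. Lemma \ref{lem:apriori} is the familiar argument by which hypo-ellipticity gives closed range; compare \cite[Theorem 3.5]{AFR}. The regularity criterion in Proposition \ref{pro:count} is that of \cite{NR}, completed in \cite{BO2} for coinciding roots. The idea of first order factors whose coefficients agree with the roots up to $\cO(1/x)$ is also in \cite{NR}, where the factors are built from formal series, modulo a remainder. Lemma \ref{lem:LG} is a form of the classical Liouville--Green approximation \cite[Chapter 6]{O}, and Lemma \ref{lem:L} applies Laplace's method for equations with linear coefficients. We prove each of these results in the form we need.

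Sections \ref{sec:reg} and \ref{sec:tw} reduce a twisted operator to its source. Section \ref{sec:main} contains the main theorems and their proofs. Two lemmas on the equation $w''=Vw$, which depend on no other result of the paper, are left to Section \ref{sec:w}.

\smallskip
We close the introduction by fixing notation. We write $\Z_+=\{0,1,2,\dots\}$, $\cS=\cS(\R)$, $\partial=\mathrm d/\mathrm dx$, $D=-\ii\partial$ and $Mu=xu$. Kernels are taken in $\cS'$, and $P'$ is the transpose of $P$ for the pairing $\int uv$. Powers are principal, with arguments in $(-\pi,\pi]$; in particular $x^{1/2}=\ii\abs x^{1/2}$ for $x<0$. All references to \cite{BO2} are to its arXiv version.

\section{Globally regular operators}\label{sec:reg}

In this section $P$ is any ordinary differential operator with polynomial coefficients, and $P\widehat\otimes I$ denotes $P$ acting on the first variable in $\R^2$.

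\begin{lemma}\label{lem:apriori}
Let $P$ be globally regular and one-to-one. If $v_n\in\cS$ and $Pv_n\to0$ in $\cS$, then $v_n\to0$ in $\cS$.
\end{lemma}
\begin{proof}
By global regularity, $v\mapsto(v,Pv)$ is a continuous bijection of $\cS$ onto the closed subspace $\{(v,f):Pv=f\}$ of $L^2\times\cS$. By the Open Mapping Theorem it is an isomorphism. So we need only show that $\|v_n\|_{L^2}\to0$.

If not, we may assume that these norms are bounded away from zero. Then $w_n=v_n/\|v_n\|_{L^2}$ satisfies $Pw_n\to0$ in $\cS$, so $(w_n)$ is bounded in $\cS$ by the same isomorphism. By the Arzel\`a--Ascoli Theorem a subsequence converges in $L^2$. Its limit has norm $1$ and lies in $\ker P$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:tensor}
$P\widehat\otimes I$ is globally regular if and only if $P$ is globally regular and one-to-one.
\end{proposition}
\begin{proof}
Recall from \cite[Theorems V.13 and V.14]{RS} that a temperate distribution on $\R^d$ with Hermite coefficients $c_\nu$ lies in $\cS(\R^d)$ if and only if all the norms $\sup_\nu(1+\abs\nu)^k\abs{c_\nu}$ are finite, and that these norms define the topology of $\cS(\R^d)$. Let $\eta_n$ be the Hermite functions on $\R$. For $u\in\cS'(\R^2)$ define $u_n\in\cS'$ by $\langle u_n,\varphi\rangle=\langle u,\varphi\otimes\eta_n\rangle$. Then
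\begin{equation}\label{eq:hermite}
u\in\cS(\R^2)\iff\text{all $u_n\in\cS$, and $n^ku_n\to0$ in $\cS$ for every $k$.}
\end{equation}

Let $P$ be globally regular and one-to-one, and let $f=(P\widehat\otimes I)u\in\cS(\R^2)$. Since $Pu_n=f_n$, we have $u_n\in\cS$ and $P(n^ku_n)\to0$ in $\cS$. Lemma \ref{lem:apriori} and \eqref{eq:hermite} give $u\in\cS(\R^2)$.

Conversely, let $P\widehat\otimes I$ be globally regular and $v\in\cS'$. If $Pv\in\cS$, then $v\otimes\eta_0\in\cS(\R^2)$, so $v\in\cS$. If $Pv=0$, then $v\otimes1\in\cS(\R^2)$, so $v=0$.
\end{proof}

\section{Twisted differential operators}\label{sec:tw}

\begin{theorem}\label{thm:source}
A twisted operator \eqref{eq:A} of any order is globally regular if and only if its source is globally regular and one-to-one.
\end{theorem}
\begin{proof}
Set
\[
\mathcal Tu(x,y)=\int_\R\e^{-\ii zy}\,u(\beta x+\alpha z,\delta x+\gamma z)\dd z .
\]
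This is an invertible linear change of variables followed by a partial Fourier transform, hence an automorphism of $\cS(\R^2)$ and of $\cS'(\R^2)$. Under the integral $D_y$ acts as $-z$ and $M_y$ acts as $D_z$. Since $\alpha\delta-\beta\gamma=1$, we get
\[
(\beta M_x-\alpha D_y)\mathcal T=\mathcal TM_x,\qquad(\delta M_y-\gamma D_x)\mathcal T=\mathcal TD_x .
\]
Thus $A=\mathcal T(\tilde A\widehat\otimes I)\mathcal T^{-1}$, and Proposition \ref{pro:tensor} applies.
\end{proof}

\section{Global regularity in the second order case}\label{sec:main}
\subsection{Statement of the results}

From now on $m=2$. The first result is Theorem 14 of \cite{BO2}.

\begin{theorem}\label{thm:one}
Each of these conditions implies the other three.
\begin{enumerate}
\item $A$ is globally regular.
\item $\tilde A$ is one-to-one and globally regular.
\item $\tilde A$ is one-to-one and $\tilde A'$ is globally regular.
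\item $\tilde A$ is one-to-one and $\ker\tilde A'\subset\cS$.
\end{enumerate}
\end{theorem}

The \emph{Weyl symbol} of $\tilde A$ is $a(x,\xi)=\sum a_{kj}x^j\xi^k+\frac\ii2a_{11}$. The operator is recovered from it by replacing $x$, $\xi$, $x\xi$ with $M$, $D$, $\frac12(MD+DM)$. Let $\mathcal B$ be the set of polynomials $b=a\circ\chi$, with $\chi\in SL(2,\R)$, in which the coefficient $b_{20}$ of $\xi^2$ is not zero. This set is not empty, because $a$ has degree $2$.

Given $b\in\mathcal B$, let $b_{11}x+b_{10}$ be the coefficient of $\xi$, and let $\Delta_2x^2+\Delta_1x+\Delta_0$ be the discriminant with respect to $\xi$. Completing the square gives $b=-b_{20}\{(\ii\xi-h)^2-V\}$, where
\[
h(x)=-\frac{\ii(b_{11}x+b_{10})}{2b_{20}},\qquad V(x)=V_2x^2+V_1x+V_0,\qquad V_j=-\frac{\Delta_j}{4b_{20}^2}.
\]
For large $\abs x$ the roots $\xi=\Xi_\pm(x)$ of $b$ are therefore given by
\begin{equation}\label{eq:roots}
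\ii\,\Xi_\pm=h\mp s,\qquad s(x)=V_l^{1/2}x^{l/2}\left(\frac{V(x)}{V_lx^l}\right)^{1/2},\qquad l=\deg V,
\end{equation}
with $s=0$ if $V=0$. Set $\kappa=V_2^{1/2}$, so that $\Re\kappa\ge0$. When $\Delta_2\ne0$, set
\[
\lambda=\frac{V_1^2-4V_2V_0}{4\kappa^3}=\frac18\left(-\frac{\Delta_2}{b_{20}^2}\right)^{-3/2}\frac{\Delta_1^2-4\Delta_2\Delta_0}{b_{20}^4}.
\]
These are the $\lambda$ and $\Xi_\pm$ of \cite{BO2}, with the same labelling of the roots: the expression $\ii\sigma(z)z^{1/2}$ used there equals $(-z)^{1/2}$. We extend $\Xi_\pm$ smoothly to $\R$ in any way. A condition containing $\pm$ is required for both signs.

\begin{theorem}\label{thm:two}
For $b\in\mathcal B$ consider the three alternatives
\begin{gather}
\e^{\ii x\Xi_\pm}\notin\cS',\label{eq:alt1}\\
\e^{-\ii x\Xi_-}\in\cS,\quad\e^{\ii x\Xi_+}\in\cS,\quad\Delta_2\ne0,\quad\lambda\notin1+2\Z_+,\label{eq:alt2}\\
\e^{-\ii x\Xi_-}\in\cS,\quad\e^{\ii x\Xi_+}\in\cS,\quad\Delta_2=0.\label{eq:alt3}
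\end{gather}
Each of these conditions implies the other two.
\begin{enumerate}
\item $A$ is globally regular.
\item Some $b\in\mathcal B$ satisfies one of the alternatives.
\item Every $b\in\mathcal B$ satisfies one of the alternatives.
\end{enumerate}
\end{theorem}

Theorem 17 of \cite{BO2} differs in one point. In \eqref{eq:alt2} and \eqref{eq:alt3} it has $\e^{\ii x\Xi_-}\notin\cS'$ in place of $\e^{-\ii x\Xi_-}\in\cS$, so that $\e^{\ii x\Xi_-}$ need only grow at one end of the line. The next examples, in which $b=a$, show that the change is necessary in both places.

\begin{example}
Let $\tilde A=(\partial+M)(\partial-1)$. Then $h=\frac12(1-x)$ and $V=\frac14(x^2+2x+3)$, so that $\Delta_2=-1$, $\lambda=-1$, and
\[
\ii x\Xi_+=-x^2+\cO(1),\qquad\ii x\Xi_-=x+\cO(1).
\]
The Schwartz function $u(x)=\int_0^\infty\e^{-t-(x+t)^2/2}\dd t$ satisfies $u'-u=-\e^{-x^2/2}$, hence $\tilde Au=0$.
\end{example}

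\begin{example}\label{ex:airy}
Let $\tilde A=(\partial-1)^2-M$. Then $h=1$, $V=x$ and $\Delta_2=0$. The modulus of $\e^{\ii x\Xi_\pm}$ is $\e^{x\mp x^{3/2}}$ near $+\infty$ and $\e^x$ near $-\infty$. The function $u$ with Fourier transform $\e^{\ii(\xi+\ii)^3/3}$ solves $\tilde Au=0$. This transform has modulus $\e^{1/3-\xi^2}$, so $u\in\cS$.
\end{example}

In both examples $\e^{\ii x\Xi_+}\in\cS$ and $\e^{\ii x\Xi_-}\notin\cS'$, so the test of \cite{BO2} is passed. Yet $A$ annihilates $\mathcal T(u\otimes1)$, which is temperate and not in $\cS(\R^2)$.

\subsection{Proof of Theorem \ref{thm:one}}

Fix $b\in\mathcal B$. The operator with Weyl symbol $b$ and its transpose are
\begin{equation}\label{eq:B}
B=-b_{20}\{(\partial-h)^2-V\},\qquad B'=-b_{20}\{(\partial+h)^2-V\}.
\end{equation}
We may replace $\tilde A$ by $B$, by the usual symplectic invariance of Weyl symbols. Indeed, $SL(2,\R)$ is generated by the shears $(x,\xi+tx)$ and $(x+t\xi,\xi)$. Conjugation by $\e^{\ii tM^2/2}$ and by $\e^{-\ii tD^2/2}$ performs these substitutions on $(M,D)$, hence on Weyl symbols. These operators are automorphisms of $\cS$ and of $\cS'$, and equal their own transposes. So $B=U^{-1}\tilde AU$ and $B'=U'\tilde A'(U')^{-1}$, where $U$ and $U'$ are products of them.

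Let $\omega\in\{+\infty,-\infty\}$ be an \emph{end} of the line. We use three spaces of germs of smooth functions at $\omega$,
\[
\cS_\omega\subset\cM_\omega\subset\cS'_\omega .
\]
A germ is in $\cS_\omega$ if it is rapidly decreasing with all its derivatives, in $\cM_\omega$ if it is polynomially bounded with all its derivatives, and in $\cS'_\omega$ if it agrees near $\omega$ with a temperate distribution. Each space is stable under $\partial$ and under multiplication by $\cM_\omega$.

\begin{definition}
A germ $\rho\in\cM_\omega$ is of \emph{decaying}, \emph{neutral} or \emph{growing type} at $\omega$ according as $x\Re\rho(x)$ tends to $-\infty$, stays bounded, or tends to $+\infty$ when $x\to\omega$. The \emph{exponents} of $B$ are $\rho_\pm=\ii\,\Xi_\pm=h\mp s$, counted as two even when they coincide.
\end{definition}

Adding a term $\cO(1/x)$ does not change the type. Near each end, $\rho_\pm$ is a convergent series in decreasing integer powers of $\abs x^{1/2}$. So it lies in $\cM_\omega$ and has one of the three types.

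\begin{lemma}\label{lem:first}
Let $\rho\in\cM_\omega$ have one of the three types, and let $E=\exp\int\rho$.
\begin{enumerate}
\item $E\in\cS_\omega$ for the decaying type, $E\in\cM_\omega\setminus\cS_\omega$ for the neutral type, and $E\notin\cS'_\omega$ for the growing type.
\item $\partial-\rho$ maps each of $\cS_\omega$ and $\cM_\omega$ onto itself.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflection we may take $\omega=+\infty$. It suffices to bound the solutions of $u'=\rho u+f$ themselves, since the equation then bounds their derivatives. Observe that $x^{-k}\abs{E(x)}$ is non-increasing where $x\Re\rho\le k$, and non-decreasing where $x\Re\rho\ge k$.

(A) The observation settles the first two cases, and shows that in the third $\abs E$ outgrows every power of $x$. Choose $K\ge0$ with $\abs{\rho(x)}\le x^K$ for large $x$, and $\varphi\in C_c^\infty(0,1)$ with integral $1$. For large $t$ put
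\[
\varphi_t(x)=t^K\varphi\bigl(t^K(x-t)\bigr)\,E(t)/E(x).
\]
On the support of $\varphi_t$ the quotient $E(t)/E(x)$ is bounded uniformly in $t$. Hence every Schwartz seminorm of $\varphi_t$ is polynomially bounded in $t$. Since $\int E\varphi_t=E(t)$ is not, $E\notin\cS'_\omega$.

(B) Let $f=\cO(x^k)$, and consider the solutions of $u'-\rho u=f$ given by
\[
u_R(x)=\int_R^x\frac{E(x)}{E(t)}f(t)\dd t,\qquad u_\infty(x)=-\int_x^\infty\frac{E(x)}{E(t)}f(t)\dd t .
\]
If $x\Re\rho\le k$ on $[R,\infty)$, the quotient in $u_R$ has modulus at most $(x/t)^k$, and $u_R=\cO(x^{k+1})$. This bound then holds for any $R$, since changing $R$ adds a multiple of $E=\cO(x^k)$. If instead $x\Re\rho\ge k+2$ for large $x$, the quotient in $u_\infty$ has modulus at most $(x/t)^{k+2}$, so the integral converges and $u_\infty=\cO(x^{k+1})$.

For $f\in\cS_\omega$, use $u_R$ for the decaying type and $u_\infty$ otherwise, and let $k\to-\infty$. For $f\in\cM_\omega$, use $u_\infty$ for the growing type and $u_R$ otherwise, and take $k$ large.
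\end{proof}

The leading coefficient of $B$ is a non-zero constant, so a distribution $u$ is smooth whenever $Bu$ is. Let $\cN$ be the two-dimensional space of all solutions of $Bu=0$ on $\R$, and set
\[
X_\omega=\cN\cap\cS_\omega,\qquad Y_\omega=\cN\cap\cM_\omega .
\]
If $H$ is a primitive of $h$, then $\cN$ consists of the functions $\e^Hw$ with $w''=Vw$.

\begin{proposition}\label{pro:count}
The dimension of $X_\omega$ is the number of exponents of decaying type at $\omega$. The dimension of $Y_\omega$ is the number of exponents of decaying or neutral type at $\omega$. The operator $B$ is globally regular if and only if no exponent is neutral at either end.
\end{proposition}
\begin{proof}
Lemma \ref{lem:LG} below provides a solution of $w''=Vw$ whose logarithmic derivative $r$ lies in $\cM_\omega$ and differs from $s$ or $-s$ by $\cO(1/x)$. Since $r'+r^2=V$, near $\omega$ we have
\begin{equation}\label{eq:factor}
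B=-b_{20}\,(\partial-h+r)(\partial-h-r),
\end{equation}
and $h\pm r$ have the types of the two exponents. By Lemma \ref{lem:first}(B) both factors are surjective on $\cS_\omega$ and on $\cM_\omega$. On either space the dimensions of their kernels therefore add up, and these dimensions are given by Lemma \ref{lem:first}(A). This proves the first two assertions.

If an exponent is neutral at $\omega$, there exists $u\in Y_\omega\setminus X_\omega$. Take a smooth $\zeta$ equal to $1$ near $\omega$ and to $0$ near $-\omega$. Then $\zeta u\in\cS'\setminus\cS$ and $B(\zeta u)\in C_c^\infty$, so $B$ is not globally regular.

Now assume that no exponent is neutral, and let $\partial-\rho$ be either factor in \eqref{eq:factor}. If $u\in\cS'_\omega$ and $(\partial-\rho)u\in\cS_\omega$, Lemma \ref{lem:first}(B) gives a constant $c$ with $u-cE\in\cS_\omega$. By Lemma \ref{lem:first}(A), either $E\in\cS_\omega$ or $c=0$. Thus $u\in\cS_\omega$. Applying this to the two factors in turn, at both ends, we find that $B$ is globally regular.
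\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Theorem \ref{thm:source} gives (A)$\iff$(B). By \eqref{eq:B} the exponents of $B'$ are the opposites of those of $B$, so Proposition \ref{pro:count} gives (B)$\iff$(C). Clearly (C) implies (D).

Assume (D), and let $\cN'$ be the space of all solutions of $B'v=0$. For $u\in\cN$ and $v\in\cN'$, the expression
\[
u'v-uv'-2huv
\]
is the Wronskian of the solutions $\e^{H}v$ and $\e^{-H}u$ of $w''=Vw$. It is therefore constant, and defines a non-degenerate pairing of $\cN$ with $\cN'$. Letting $x\to\omega$, we see that it vanishes when one argument is in $\cS_\omega$ and the other in $\cM_\omega$. Hence $\cN'\cap\cM_\omega\subset X_\omega^\perp$. Equality holds, because by Proposition \ref{pro:count} both spaces have dimension $2-\dim X_\omega$. It follows that
\[
(X_\omega+X_{-\omega})^\perp\subset\ker B'\subset\cS .
\]
Every $u\in Y_\omega$ is thus orthogonal to the space on the left, that is, $u=u_1+u_2$ with $u_1\in X_\omega$ and $u_2\in X_{-\omega}$. Then $u_2=u-u_1$ is polynomially bounded at both ends, so $u_2\in\ker B=0$. We have shown that $Y_\omega=X_\omega$ at each end. By Proposition \ref{pro:count} no exponent is neutral, and (B) holds.
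\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Write $E_\pm=\e^{\ii x\Xi_\pm}$. Its logarithmic derivative $(x\rho_\pm)'$ has the same type as $\rho_\pm$, as one sees by differentiating the series term by term. So Lemma \ref{lem:first}(A) gives, for each sign separately,
\begin{equation}\label{eq:dict}
\begin{aligned}
E_\pm\in\cS&\iff\text{$\rho_\pm$ is of decaying type at both ends},\\
1/E_\pm\in\cS&\iff\text{$\rho_\pm$ is of growing type at both ends},\\
E_\pm\notin\cS'&\iff\text{$\rho_\pm$ is of growing type at one end at least}.
\end{aligned}
\end{equation}
Let $n_\pm\in\{0,1,2\}$ be the number of ends at which $\rho_\pm$ is of decaying type.

\begin{lemma}\label{lem:signs}
If $B$ is not globally regular, then $E_+$ or $E_-$ lies in $\cS'\setminus\cS$. If $B$ is globally regular, then $n_-\le n_+$, and moreover:
\begin{enumerate}
\item if $n_+=n_-=1$, then $\Re\kappa=0$;
\item if $n_+=2$, $n_-=0$ and $\Delta_2\ne0$, then $\Re\kappa>0$.
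\end{enumerate}
\end{lemma}
\begin{proof}
We use Proposition \ref{pro:count} and \eqref{eq:dict}. If $\deg V\ne1$, then \eqref{eq:roots} gives
\[
x\Re\rho_\pm=p_\pm x^2+q_\pm x+\cO(1),\qquad p_--p_+=2\Re\kappa\ge0,
\]
with the same real constants at both ends. An exponent with $p=q=0$ is neutral at both ends. Any other is neutral at neither end and has $n=1-\operatorname{sgn}p$. All the assertions follow.

Let $\deg V=1$. Then $\kappa=\Delta_2=0$, so (A) and (B) are trivial. If $\Re h'\ne0$, the term $(\Re h')x^2$ dominates $x\Re\rho_\pm$; no exponent is neutral, and $n_+=n_-$. If $\Re h'=0$, then $x\Re\rho_\pm=qx\mp\Re(xs)$ for a constant $q$. The series of $xs$ contains only odd powers of $\abs x^{1/2}$, so at a given end both exponents are neutral or neither is. Further, $\abs x^{-3/2}\Re(xs)$ tends to $\Re V_1^{1/2}$ at $+\infty$ and to $\Im V_1^{1/2}$ at $-\infty$. At least one of these limits is positive, and at such an end $\rho_+$ is of decaying type and $\rho_-$ of growing type. Hence $n_-\le1\le n_+$. If the exponents are neutral at the other end, then $E_+\in\cS'\setminus\cS$.
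\end{proof}

When $B$ is globally regular we have
\begin{equation}\label{eq:ker}
\ker B=X_{+\infty}\cap X_{-\infty},\qquad\dim X_{+\infty}+\dim X_{-\infty}=n_++n_- .
\end{equation}
Since $\dim\cN=2$, the dimensions of $X_{\pm\infty}$ decide whether $B$ is one-to-one, except in one case.

\begin{proposition}\label{pro:lines}
Let $B$ be globally regular, with $\dim X_{\pm\infty}=1$. Then $\ker B\ne0$ if and only if $\Re\kappa>0$ and $\lambda\in1+2\Z_+$.
\end{proposition}
\begin{proof}
Take $s_\omega$ and $w_\omega$ as in Lemma \ref{lem:LG}. At each end one exponent is of decaying type and the other of growing type. Since $x\Re s_\omega\ge0$, the former is $h-s_\omega$. Subtracting the two exponents shows that $-s_\omega$ is of decaying type as well. By Lemma \ref{lem:first}(A), both $\e^Hw_\omega$ and $w_\omega$ lie in $\cS_\omega$.

The first of these functions spans $X_\omega$. The second spans the solutions of $w''=Vw$ in $\cS_\omega$, because any two of them have zero Wronskian. Thus $\ker B\neq0$ if and only if $w_{+\infty}$ and $w_{-\infty}$ are proportional, that is, if and only if $w''=Vw$ has a non-zero solution in $\cS$. Lemma \ref{lem:L} concludes the proof.
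\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Theorem \ref{thm:source} it suffices to show, for each $b\in\mathcal B$, that one of the alternatives holds if and only if $B$ is globally regular and one-to-one. If $B$ is not globally regular, Lemma \ref{lem:signs} and \eqref{eq:dict} exclude all three alternatives. If $B$ is globally regular, no exponent is neutral and $n_-\le n_+$. There are three cases.

(I) $n_+\le1$. Then \eqref{eq:alt1} holds. By \eqref{eq:ker}, either one of $X_{\pm\infty}$ is zero, or both are lines. In the latter case $n_+=n_-=1$, so $\Re\kappa=0$, and Proposition \ref{pro:lines} applies. In either case $\ker B=0$.

(II) $n_+=2$ and $n_-=0$. Then $E_+$ and $1/E_-$ lie in $\cS$, and both $X_{\pm\infty}$ are lines. By Lemma \ref{lem:signs}, $\Re\kappa>0$ if and only if $\Delta_2\ne0$. So Proposition \ref{pro:lines} says that $\ker B=0$ if and only if \eqref{eq:alt2} or \eqref{eq:alt3} holds.

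(III) $n_+=2$ and $n_-\ge1$. Then $E_+\in\cS$ and $1/E_-\notin\cS$, so no alternative holds. By \eqref{eq:ker}, $\dim\ker B=n_-\ge1$.
\end{proof}

\begin{remark}
The same proof applies to the alternatives of \cite{BO2}, except in case (III) with $n_-=1$. Hence the original test gives the wrong answer exactly when $E_+\in\cS$, the function $E_-$ is rapidly decreasing at one end and not temperate at the other, and either $\Delta_2=0$ or $\lambda\notin1+2\Z_+$.

Asking that the test be passed by all $b\in\mathcal B$ does not repair it. In Example \ref{ex:airy}, every $B$ is globally regular with one-dimensional kernel, and has $\Delta_2=0$ because $\Delta_2$ is invariant under $SL(2,\R)$. So every $b$ falls under case (III) with $n_-=1$.
\end{remark}

\section{Two lemmas on the equation $w''=Vw$}\label{sec:w}

\subsection{Asymptotic behavior of one solution}

The series for $s$ shows that $\Re s$ does not change sign near an end $\omega$. Choose $s_\omega\in\{s,-s\}$ with $x\Re s_\omega\ge0$ near $\omega$.

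\begin{lemma}\label{lem:LG}
The equation $w''=Vw$ has a solution $w_\omega$, without zeros near $\omega$, such that $r=w_\omega'/w_\omega$ lies in $\cM_\omega$ and $r=-s_\omega+\cO(1/x)$.
\end{lemma}
\begin{proof}
If $V=0$, take $w_\omega=1$. Otherwise we may assume by reflection that $\omega=+\infty$, and we write $s$ for $s_\omega$. On $[R,\infty)$, with $R$ large, $\Re s\ge0$ and $\abs s$ is positive and non-decreasing. Let $\theta$ be a primitive of $s$, let $\psi$ be a smooth square root of $1/s$, and put $w_0=\psi\e^{-\theta}$. Then $\abs{w_0}$ is non-increasing, $\psi'/\psi=-V'/(4V)$, and
\[
w_0''=(V+q)w_0,\qquad q=\psi''/\psi=\cO(x^{-2}).
\]
Hence $w_0g$ solves $w''=Vw$ as soon as $(w_0^2g')'=-qw_0^2g$. Consider the equation
\[
g(x)=1+\int_x^\infty\bigl(\e^{2\theta(x)-2\theta(t)}-1\bigr)\frac{q(t)}{2s(t)}\,g(t)\dd t .
\]
The exponential has modulus at most $1$, and $\int_R^\infty\abs{q/s}<1$ for large $R$. By the contraction principle there is a bounded continuous solution $g$, and $g=1+\cO(1/x)$. Differentiating, we obtain
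\[
g'(x)=w_0(x)^{-2}\int_x^\infty q\,w_0^2\,g\dd t=\cO(1/x).
\]
So $w_\omega=w_0g$ is a solution, which extends to $\R$, and $r=-s+\psi'/\psi+g'/g=-s+\cO(1/x)$. Finally, $r'=V-r^2$ shows by induction that all derivatives of $r$ are polynomially bounded.
\end{proof}

\subsection{Solutions in the Schwartz space}

\begin{lemma}\label{lem:L}
The equation $w''=Vw$ has a non-zero solution in $\cS$ if and only if $\Re\kappa>0$ and $\lambda\in1+2\Z_+$.
\end{lemma}
\begin{proof}
Let $w\in\cS$ be a non-zero solution. Since $\Re\kappa\ge0$, the function $v=\e^{-\kappa x^2/2}w$ lies in $\cS$. It solves $v''+2\kappa xv'+\kappa v=(V_1x+V_0)v$. So $\phi(\xi)=\int\e^{-\ii x\xi}v(x)\dd x$ is a non-zero Schwartz solution of
\begin{equation}\label{eq:phi}
(2\kappa\xi+\ii V_1)\phi'+(\xi^2+V_0+\kappa)\phi=0 .
\end{equation}

Suppose $\kappa=0$. If $V_1=0$, then \eqref{eq:phi} gives $\phi=0$. If $V_1\ne0$, then $\phi=C\e^{p}$ with $p$ an odd polynomial, and $\phi(\xi)\phi(-\xi)=C^2$ forces $C=0$. Hence $\kappa\ne0$, and with $\xi_0=-\ii V_1/(2\kappa)$ we can rewrite \eqref{eq:phi} as
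\begin{equation}\label{eq:phi2}
\phi'=\left(\frac{\lambda-1}{2(\xi-\xi_0)}-\frac{\xi+\xi_0}{2\kappa}\right)\phi .
\end{equation}

Suppose $\Re\kappa=0$. On some component of $\R\setminus\{\xi_0\}$ the function $\phi$ has no zeros. There $(\log\abs\phi)'=c+\cO(1/\xi)$ at infinity, with $c=-\Re(\xi_0/(2\kappa))$. Rapid decrease requires $c<0$ at $+\infty$ and $c>0$ at $-\infty$. If $\xi_0\notin\R$ both inequalities are required, while if $\xi_0\in\R$ we have $c=0$. This is a contradiction.

Therefore $\Re\kappa>0$. Then $v$ has Gaussian decay, $\phi$ is entire, and \eqref{eq:phi2} holds in the complex plane. The residue $(\lambda-1)/2$ of $\phi'/\phi$ at $\xi_0$ is the order of vanishing of $\phi$ there, so it lies in $\Z_+$.

Conversely, let $\Re\kappa>0$ and $\lambda=1+2n$ with $n\in\Z_+$. With $y=x+V_1/(2V_2)$ we have $V=\kappa^2y^2-\kappa\lambda$. For a polynomial $p$, the Schwartz function $p(y)\e^{-\kappa y^2/2}$ is a solution when $p''-2\kappa yp'+2\kappa np=0$. The left-hand side maps polynomials of degree at most $n$ to polynomials of degree less than $n$, so it vanishes for some $p\ne0$.
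\end{proof}

\end{document}
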